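# Convergence to the Joule Entropy in a Quantum Wire at Arbitrary Bias, Temperature and Probe Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Unitary evolution conserves entropy, yet a biased wire produces it. Jimenez-Valencia and Stafford proposed that the entropy injected by $N$ floating thermoelectric probes of strength $\gamma_p$ accounts for Joule heating as $N\gamma_p\to\infty$, and supported this numerically in the Sommerfeld approximation. We prove this limit for $N\ge2$ under the full nonlinear floating conditions, and determine its rate. At any fixed reservoir temperatures and chemical potentials, the missing fraction of the entropy lies between two constant multiples of $1/(1+N\gamma_p/t)$, where $t$ is the hopping. The bounds are uniform in $N$ and $\gamma_p$ and hold for every solution of the floating conditions, and we show that solutions exist. At fixed coupling, the $1/N$ law survives arbitrary bounded disorder, and we identify its coefficient for the clean wire. We also solve the Sommerfeld problem at the band center in closed form.

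## I. Introduction

A coherent conductor does not thermalize the electrons that cross it. The usual account of Joule heating assigns that task to the reservoirs. Büttiker's probes [2] move it into the conductor, and a chain with a voltage probe on each site crosses over from ballistic to Ohmic transport [3]. Roy and Dhar [4] showed near equilibrium that the heat released by such a chain then moves from the contacts to the bulk. Entropy production in scattering theory has been studied through its positivity [5], its information content [6,7] and its fluctuations [8,9].

Jimenez-Valencia and Stafford [1] asked how the Joule entropy arises when entropy is carried by a conserved, unitary current. Their probes exchange neither particles nor energy with the wire. They hypothesized that the entropy injected by these probes tends to the Joule value as $N\gamma_p\to\infty$. Their evidence is numerical, with the transmissions frozen at the Fermi energy, and it shows a deficit of order $1/N$.

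Little is known about the underlying nonlinear equations. Shastry and Stafford [11] established existence and uniqueness for one thermoelectric probe. Jacquet and Pillet [10] treated many probes that adjust either their voltage or their temperature, and noted the absence of results beyond linear response when both adjust.

In this article we prove the hypothesis of Ref. [1], with matching upper and lower bounds and no expansion in bias, temperature or coupling. As in that work, the steady-state Landauer–Büttiker currents and the unitary entropy current are the starting point. Two ideas are borrowed: bounding the current through the entropy production, as done for oscillator chains in Ref. [12], and an energy estimate of Saint-Venant type [13]. The main difficulty is that we have no a priori control of the probe temperatures in the interior, where the equations could degenerate. The argument below needs control only near the contacts.

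Section II compares the two entropy flows. Section III defines the model and states the results, and Sec. IV proves the end-effect estimate behind them. Section V is a summary. Appendices A–D contain the Green's function bounds, the strong-coupling case, the limiting coefficient and the Sommerfeld solution.

## II. The gap between unitary and dissipative entropy flows

We set $h=k_B=1$. Consider terminals $a,b$ with transmissions $\mathcal T_{ab}(\epsilon)=\mathcal T_{ba}(\epsilon)$. Write their Fermi functions as $f_a=F(\lambda_a\cdot q)$, where

$$F(\theta)=\frac1{1+e^{-\theta}},\qquad q=(1,\epsilon),\qquad \lambda_a=\Big(\frac{\mu_a}{T_a},-\frac1{T_a}\Big).$$

For $a\ne b$ define

$$J_{ab}=\int \mathcal T_{ab}(f_a-f_b)\,q\,d\epsilon,\qquad d_{ab}=(\lambda_a-\lambda_b)\cdot J_{ab}\ge0,\qquad w_{ab}=\int |q|^2\mathcal T_{ab}\,d\epsilon. \tag{1}$$

The vector $J_{ab}$ contains the particle and energy currents from $a$ to $b$. The dissipative entropy current into $a$, heat divided by temperature, is $\lambda_a\cdot\sum_bJ_{ab}$.

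The unitary entropy current of Ref. [1] is built from $s(f)=-f\ln f-(1-f)\ln(1-f)$. Since $s'(f_a)=-\lambda_a\cdot q$, it equals

$$I^S_a=\sum_b\int\mathcal T_{ab}\,[s(f_b)-s(f_a)]\,d\epsilon=\lambda_a\cdot\sum_bJ_{ab}-\Delta_a,\qquad \Delta_a=\sum_b\int\mathcal T_{ab}\,\mathcal D(f_b\|f_a)\,d\epsilon. \tag{2}$$

Here $\mathcal D\ge0$ is the binary relative entropy. A closely related splitting appears in Ref. [6]. Symmetry of the transmissions gives $\sum_aI^S_a=0$.

Put $y_{ab}=\min(1,|\lambda_a-\lambda_b|)$ and $\Phi(y)=\min(y,y^2)$. From $0<F<1$, $0<F'\le1/4$ and the Cauchy–Schwarz inequality,

$$|f_a-f_b|\le|q|\,y_{ab},\qquad |J_{ab}|\le w_{ab}\,y_{ab},\qquad |J_{ab}|^2\le w_{ab}\,d_{ab}. \tag{3}$$

Conversely,

$$d_{ab}\ge c\,\Phi(|\lambda_a-\lambda_b|)\min_{|\epsilon|\le1}\mathcal T_{ab}, \tag{4}$$

where $c>0$ depends only on a bound for $|\lambda_a|$. To see this, note that $[F(\theta+x)-F(\theta)]\,x\ge c\,\Phi(|x|)$ for bounded $\theta$. Also, every $v\in\mathbb R^2$ satisfies $|v\cdot q|\ge|v|/2$ on one of the intervals $[-1,-\frac12]$ and $[\frac12,1]$. No bound on $\lambda_b$ is required.

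## III. Recovery of the Joule entropy

### A. The wire and its probes

We use the model of Ref. [1], with $t=1$ and $\gamma=\gamma_p/t$. The terminals are ordered as $L<1<\dots<N<R$ and attached at sites $x_L=1$, $x_n=n$ and $x_R=N$.

Each probe has constant width $\Gamma_n=\gamma$. Each semi-infinite lead has self-energy $\Sigma(\epsilon)$, the root of $\Sigma+1/\Sigma=\epsilon$ with $|\Sigma|\le1$ and $\operatorname{Im}\Sigma\le0$. Its width is $\Gamma_L=\Gamma_R=\Gamma(\epsilon)=\sqrt{4-\epsilon^2}$ in the band and zero outside. With $z=\epsilon+i\gamma/2$,

$$G=\big[z-H_S-\Sigma\,(|1\rangle\langle1|+|N\rangle\langle N|)\big]^{-1},\qquad \mathcal T_{ab}=\Gamma_a\Gamma_b|G_{x_ax_b}|^2. \tag{5}$$

The real tridiagonal matrix $H_S$ has on-site energies $V_n$ and hoppings $t_n\neq0$. The *clean wire* of Ref. [1] has $V_n=0$ and $t_n=1$. Appendix A shows that every $w_{ab}$ is finite and that $G_{mn}\ne0$.

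We fix $T_L,T_R>0$ and real $\mu_L,\mu_R$, with $\lambda_L\ne\lambda_R$. The letters $c,C$ denote positive constants that may depend on these four numbers and may change from line to line. They never depend on $N$ or on the solution considered.

### B. Floating conditions

The probes float when

$$\sum_bJ_{nb}=0,\qquad n=1,\dots,N. \tag{6}$$

We allow any $\lambda_n\in\mathbb R^2$. This includes infinite and negative probe temperatures, which can be necessary far from equilibrium [11].

Equation (6) always has a solution. Indeed, for arbitrary $\lambda_1,\dots,\lambda_N$,

$$\sum_n(\lambda_n-\lambda_L)\cdot\sum_bJ_{nb}=\sum_{a<b}d_{ab}-(\lambda_R-\lambda_L)\cdot\sum_bJ_{Rb}.$$

The last term is bounded. By Eq. (4), $\sum_nd_{Ln}\to\infty$ as $\max_n|\lambda_n|\to\infty$. The continuous vector field in Eq. (6) therefore points outward on a large sphere, and it has a zero by Brouwer's theorem.

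For any solution, let $J=\sum_bJ_{Lb}=\sum_bJ_{bR}$ be the current through the wire. Antisymmetry of $J_{ab}$ gives, for arbitrary vectors $u_a$,

$$\sum_{a<b}(u_a-u_b)\cdot J_{ab}=(u_L-u_R)\cdot J. \tag{7}$$

In particular, the thermodynamic entropy production is

$$\dot S=(\lambda_L-\lambda_R)\cdot J=\sum_{a<b}d_{ab}>0. \tag{8}$$

For $T_L=T_R=T_0$, this is the Joule value $\mathcal P/T_0$, where $\mathcal P$ is the electrical power.

### C. The entropy deficit

The probes inject entropy at the rate $\dot S_P=-\sum_nI^S_n=\sum_n\Delta_n\ge0$. By Eq. (2), the missing fraction is

$$\delta\equiv1-\frac{\dot S_P}{\dot S}=\frac{\Delta_L+\Delta_R}{\dot S}\in[0,1]. \tag{9}$$

**Theorem 1.** *For the clean wire there are $c,C>0$, depending only on $T_L,T_R,\mu_L,\mu_R$, such that for all $N\ge2$, all $\gamma>0$ and every solution of Eq. (6),*

$$\frac{c}{1+N\gamma}\le\delta\le\frac{C}{1+N\gamma}. \tag{10}$$

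*For $N=1$, $\delta\ge c$ at every $\gamma$.*

Thus $\dot S_P/\dot S\to1$ if and only if $N\gamma\to\infty$, along any sequence with $N\ge2$. This includes vanishing coupling, and it includes two probes with diverging coupling.

**Theorem 2.** *Fix $\gamma>0$ and $W\ge1$. For every wire with $|V_n|\le W$ and $1/W\le|t_n|\le W$, and every solution of Eq. (6), $c/N\le\delta\le C/N$. Here the constants also depend on $\gamma$ and $W$.*

**Theorem 3.** *For the clean wire at fixed $\gamma$, any sequence of solutions satisfies, as $N\to\infty$,*

$$NJ\to J_\infty=\int\sigma\,(f_L-f_R)\,q\,d\epsilon,\qquad N\delta\to\frac{Q_L+Q_R}{(\lambda_L-\lambda_R)\cdot J_\infty}. \tag{11}$$

*Here $\sigma(\epsilon)=\sum_{p\ge1}p^2\mathcal T^0_p(\epsilon)$, with $\mathcal T^0_p$ the bulk transmission of Eq. (A5). The constants $Q_L,Q_R>0$ are determined by the linear half-line problem (C1).*

The proofs use two bounds on $\Delta_L$. Pinsker's inequality $\mathcal D(f'\|f)\ge2(f'-f)^2$ and Cauchy–Schwarz give $\Delta_L\ge2|J|^2/\sum_bw_{Lb}$. Since $\dot S\le C|J|$,

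$$\delta\ge\frac{c\,\dot S}{\sum_bw_{Lb}}. \tag{12}$$

In the other direction, $\mathcal D(f'\|f)\le(f'-f)^2/[f(1-f)]$, and $f_L(1-f_L)\ge c$ on the band. Hence

$$\Delta_L\le C\sum_bw_{Lb}\,y_{Lb}^2. \tag{13}$$

Every estimate for $L$ has a mirror image for $R$.

## IV. The $1/N$ law as an end effect

Group the probes into consecutive cells $\mathcal C_1,\dots,\mathcal C_M$, and put $\mathcal C_0=\{L\}$ and $\mathcal C_{M+1}=\{R\}$. A terminal $a\in\mathcal C_j$ has weight $m_a=1/|\mathcal C_j|$. For a conductance scale $\tau>0$, we will verify three properties.

- **(H1)** For $a,b$ in adjacent cells and $|\epsilon|\le1$, $\mathcal T_{ab}\ge c\,\tau m_am_b$.
- **(H2)** $|J|\le C\tau/M$.
- **(H3)** For $a,b$ in different cells, $|J_{ab}|\le\tau\,\omega_{ab}\,y_{ab}$. The numbers $\omega_{ab}=\omega_{ba}\ge0$ satisfy $\sum_{b\in\mathcal C_i}\omega_{ab}\le Cm_ae^{-\kappa|i-j|}$ for $a\in\mathcal C_j$, $i\ne j$, with a constant $\kappa>0$.

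### A. Control near a contact

Define

$$D_j=\tau^{-1}\sum_{a\in\mathcal C_j,\,b\in\mathcal C_{j+1}}d_{ab},$$

so that $\sum_jD_j\le\dot S/\tau$. For $a\in\mathcal C_j$ write $d(a)=\sum_{b\in\mathcal C_{j+1}}d_{ab}$.

Set $a_0=L$ and $a_{M+1}=R$. For $1\le j\le M$, successively choose representatives $a_j\in\mathcal C_j$ with

$$d(a_j)\le3m_{a_j}\tau D_j,\qquad d_{a_{j-1}a_j}\le3m_{a_j}d(a_{j-1}).$$

Each right-hand side is three times a cell average. Each condition thus fails on less than a third of the cell, so the choice is possible. The first condition also holds for $j=0$, and the second for $j=M+1$.

Write $\bar\lambda_j=\lambda_{a_j}$. Whenever $|\bar\lambda_j-\lambda_L|\le1$, Eq. (4) and (H1) give

$$\Phi(|\bar\lambda_{j+1}-\bar\lambda_j|)+\sum_{b\in\mathcal C_{j+1}}m_b\,\Phi(|\lambda_b-\bar\lambda_j|)\le CD_j. \tag{14}$$

Let $\varrho=\min\{1,|\lambda_L-\lambda_R|,1/(2T_L)\}$.

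**Lemma 1.** *Under (H1), $\dot S\ge c\tau/M$. If (H2) also holds, there is a constant $c_1\in(0,\frac12]$ such that $|\bar\lambda_j-\lambda_L|<\varrho/2$ for all $j\le K\equiv\lceil c_1M\rceil-1$.*

*Proof.* Let $n\le M+1$ be the first index with $|\bar\lambda_n-\lambda_L|\ge\varrho/2$. Equation (14) applies for all $j<n$, so

$$\frac\varrho2\le\sum_{j<n}\min(1,|\bar\lambda_{j+1}-\bar\lambda_j|)\le C\sum_{j<n}\sqrt{D_j}\le C\sqrt{n\dot S/\tau}.$$

The first claim follows from $n\le M+1$. Under (H2), $\dot S/\tau\le C/M$, and therefore $n\ge c_1M$. ∎

### B. The boundary layer

Lemma 1 alone would allow all the dissipation to sit at a contact. The next estimate excludes this.

**Lemma 2.** *Assume (H1) and (H2). Assume the bound on $J_{ab}$ in (H3) for all pairs $a\in\mathcal C_j$, $b\in\mathcal C_i$ with $j<K$ and $i>\max(j,1)$. Then, for every $\vartheta>0$ and every $j$,*

$$\sum_{b\in\mathcal C_j}m_b\,y_{Lb}^2\le C_\vartheta\,\frac{e^{\vartheta j}}{M^2}. \tag{15}$$

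*Proof.* Within this proof, redefine $D_l=0$ for $l\ge K$, and put $E_k=\sum_{l<k}D_l$.

For $l<K$, Lemma 1 and Eq. (14) give $|\bar\lambda_{l+1}-\bar\lambda_l|^2\le CD_l$. Use $\Phi(y+y')\le4\Phi(y)+4\Phi(y')$ to pass from a probe in $\mathcal C_j$ to $a_{j-1}$, and then along the representatives to $a_k$. Cauchy–Schwarz gives

$$\sum_{a\in\mathcal C_j}m_a\Phi(|\lambda_a-\bar\lambda_k|)\le C(|j-k|+1)\sum_{|l-k|\le|j-k|+1}D_l,\qquad 0\le j,k\le K. \tag{16}$$

For $1\le k<K$, let $X_k=\mathcal C_0\cup\dots\cup\mathcal C_k$. In Eq. (7), take $u_a=\lambda_a-\bar\lambda_k$ on $X_k$ and $u_a=0$ elsewhere:

$$\sum_{\substack{a<b\\a,b\in X_k}}d_{ab}+\sum_{a\in X_k,\,b\notin X_k}(\lambda_a-\bar\lambda_k)\cdot J_{ab}=(\lambda_L-\bar\lambda_k)\cdot J. \tag{17}$$

The first sum is at least $\tau E_k$. By (H2), the right-hand side is at most $C\tau\sqrt{kE_k}/M$.

For the second sum, put $\nu_a=|\lambda_a-\bar\lambda_k|$. Treating $\nu_a\ge1$ and $\nu_a<1$ separately shows that

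$$\nu_a\,y_{ab}\le\nu_a\min(1,\nu_a+\nu_b)\le2\Phi(\nu_a)+\min(1,\nu_b^2).$$

By (H3), the second sum is therefore bounded in modulus by

$$C\tau\sum_{j\le K}e^{-\kappa|j-k|}\sum_{a\in\mathcal C_j}m_a\Phi(\nu_a)+C\tau e^{-\kappa(K-k)}.$$

The last term accounts for all cells beyond $K$, whatever their temperatures.

Now insert Eq. (16) and absorb the factor $\sqrt{E_k}$ by Young's inequality:

$$E_k\le C\Big[\frac{k}{M^2}+\sum_le^{-\kappa|l-k|/2}D_l+\min\big(1,e^{-\kappa(K-k)}\big)\Big]. \tag{18}$$

This also holds for $k\ge K$, because $E_k\le\dot S/\tau\le C$.

Take $0<\vartheta\le\kappa/4$ and put $\mathcal E=\sum_le^{-\vartheta l}D_l$. Multiplying Eq. (18) by $e^{-\vartheta k}$ and summing over $k\ge1$ gives

$$\frac{\mathcal E}{e^\vartheta-1}\le C'\mathcal E+C_\vartheta\big(M^{-2}+e^{-\vartheta K}\big),$$

where $C'$ is independent of $\vartheta$. For small $\vartheta$, the term $C'\mathcal E$ is absorbed on the left. Since $K\ge c_1M-1$, we obtain $\mathcal E\le C_\vartheta M^{-2}$.

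For $j\le K$, Eq. (16) with $k=0$ now bounds the left side of Eq. (15) by $C_\vartheta e^{2\vartheta j}M^{-2}$. For $j>K$ the same bound holds because $y_{Lb}\le1$ and $j\ge c_1M$. As $\vartheta$ can be arbitrarily small, Eq. (15) follows. ∎

### C. From the boundary layer to the deficit

Suppose that (H1) holds with $\tau=1$, and that

$$\sum_{b\in\mathcal C_i}w_{ab}\le Cm_ae^{-\kappa|i-j|}\qquad(a\in\mathcal C_j,\ i\neq j). \tag{19}$$

Then (H3) holds with $\omega=w$, by Eq. (3).

To obtain (H2), let $i_a$ be the cell index of $a$. Equation (7) gives $(M+1)J=\sum_{a<b}(i_b-i_a)J_{ab}$. By Eqs. (3), (8) and (19),

$$(M+1)^2|J|^2\le\dot S\sum_{a<b}(i_b-i_a)^2w_{ab}\le C(M+1)|J|,$$

which is (H2).

Equation (19) also gives $w_{Lb}\le Cm_be^{-\kappa i_b}$. Lemma 2 and Eq. (13) then yield $\Delta_L+\Delta_R\le C/M^2$, while Lemma 1 yields $\dot S\ge c/M$. Together with Eq. (12),

$$c/M\le\delta\le C/M. \tag{20}$$

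*Proof of Theorem 2.* Use one probe per cell. Appendix A gives (H1) and Eq. (19), so Eq. (20) holds with $M=N$. ∎

*Proof of Theorem 1.* Appendix B treats $\gamma\ge\gamma_0$, for a constant $\gamma_0$ that depends only on the reservoirs. Let $\gamma\le\gamma_0$ and $\xi=\lceil1/\gamma\rceil$.

If $N\ge\xi$, form $M=\lfloor N/\xi\rfloor$ cells with sizes in $[\xi,2\xi)$. Then $m_a$ is comparable to $\gamma$ for every probe, and $M$ is comparable to $1+N\gamma$. Equation (A4) gives (H1) with $\tau=1$, and Eq. (A1) gives Eq. (19), with constants independent of $\gamma$. So Eq. (20) applies.

If $N<\xi$, then $N\gamma<1$ and the upper bound follows from $\delta\le1$. Equation (A4) gives $\mathcal T_{LR}\ge c$ on $[-1,1]$, so $\dot S\ge d_{LR}\ge c$. Equations (12) and (A1) then give $\delta\ge c$. ∎

Theorem 3 is proved in Appendix C.

### D. Explicit coefficients at low temperature

Now adopt the approximation of Ref. [1]: take $T_L=T_R=T_0$ and freeze the transmissions at the mean chemical potential, chosen at the band center. Put $B=3(\Delta\mu)^2/(\pi^2T_0^2)$, where $\Delta\mu=\mu_L-\mu_R$.

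Appendix D solves this problem for all $N$ and $\gamma$. As $\gamma\to0$ at fixed $\Lambda=N\gamma/2$, the solution becomes

$$1-\delta=\frac{2+\Lambda}{B}\int_0^\Lambda e^{-x}\left[\sqrt{1+B\,\frac{(1+x)(1+\Lambda-x)}{(2+\Lambda)^2}}-1\right]dx. \tag{21}$$

For $B\to0$ this reduces to

$$\delta=\frac{5-e^{-N\gamma/2}}{4+N\gamma}. \tag{22}$$

Expanding Eq. (21) at large $\Lambda$ gives $\delta\sim5(1+B/4)/(N\gamma)$. At $\Delta\mu=10\,T_0$, a bias used in Ref. [1], the coefficient is about 43. This explains the slow convergence observed there.

In the opposite limit $\gamma\to\infty$, with $B\to0$ and fixed $N\ge2$, one finds $\delta\sim4/[(N-1)\gamma]$. The coefficient is 4 rather than 5. So the joint scaling in $N\gamma$ gives the correct order of the deficit, but not an exact collapse of the curves.

## V. Summary

For two or more floating probes on a clean wire, the injected entropy reproduces the thermodynamic entropy production exactly when $N\gamma_p/t\to\infty$. The relative deficit is of order $1/(1+N\gamma_p/t)$ at any fixed bias and positive reservoir temperatures. At fixed coupling, the mechanism is that each contact dissipates at a rate quadratic in the current, while the total dissipation is linear in it. This mechanism persists under bounded disorder.

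The constants in Theorems 1 and 2 are not explicit. We have not proved that the nonlinear floating conditions have a unique solution, but all three theorems apply to every solution.

## Appendix A: Bounds on the Green's function

**Decay in any wire.** Let $\gamma\le\gamma_0$ and $|V_n|,|t_n|\le W$. Fix $n$, and put $P_m=\sum_{x_b>m}\Gamma_b|G_{x_bn}|^2$. For $n\le m<N$, flux conservation gives

$$P_m=2\,|t_m\operatorname{Im}(G_{mn}^*G_{m+1,n})|\le W\big(|G_{mn}|^2+|G_{m+1,n}|^2\big)\le\frac W\gamma(P_{m-1}-P_{m+1}).$$

Since $P_{m+1}\le P_m$, we have $P_{m+1}\le P_{m-1}/(1+\gamma/W)$. Moreover,

$$P_{n-1}\le A_n\equiv\sum_b\Gamma_b|G_{x_bn}|^2=-2\operatorname{Im}G_{nn},$$

and the spectral sum rule gives $\int A_n\,d\epsilon=2\pi$. The same estimate holds to the left of $n$.

These facts control any bounded energy window. Outside a sufficiently large window the leads are closed, and the Neumann series gives $|G_{mn}|\le C\epsilon^{-2}2^{-|m-n|}$ for $m\ne n$. Together,

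$$\sum_{b\neq a:\ |x_b-x_a|\ge p}w_{ab}\le C\,e^{-c\gamma p}\,\sup_\epsilon\Gamma_a, \tag{A1}$$

with constants depending only on $W$ and $\gamma_0$.

**Lower bounds in any wire.** The Green's function of a segment of the wire has norm at most $2/\gamma$. By the Dyson equation, its diagonal elements have bounded reciprocals for $\epsilon$ in a bounded set. This applies in particular to $G_{nn}$ and to the end element $g^R_{n+1}$ of the segment $n+1,\dots,N$.

For $m\le n$ we have $G_{m,n+1}=t_n\,g^R_{n+1}G_{mn}$. Hence no element of $G$ vanishes. Under the hypotheses of Theorem 2, $|G_{nn}|\ge c$ and $|G_{n,n+1}|\ge c$ on $[-1,1]$, which is (H1).

**The clean wire.** Define $\zeta$ by $\zeta+1/\zeta=z$ and $|\zeta|<1$, so that $\operatorname{Im}\zeta<0$. Put $r=(\Sigma-\zeta)/(1-\Sigma\zeta)$. The solution $\psi_n=\zeta^{-n}+r\zeta^{n-1}$ satisfies the contact condition $\psi_0=\Sigma\psi_1$. Combining it with its mirror image gives, for $m\le n$,

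$$G_{mn}=\frac{\zeta^{n-m+1}}{1-\zeta^2}\,\frac{(1+r\zeta^{2m-1})(1+r\zeta^{2(N-n)+1})}{1-r^2\zeta^{2N}}. \tag{A2}$$

We have $|r|\le1$, because

$$|1-\Sigma\zeta|^2-|\Sigma-\zeta|^2=(1-|\Sigma|^2)(1-|\zeta|^2)+4\operatorname{Im}\Sigma\,\operatorname{Im}\zeta. \tag{A3}$$

Write $\zeta=e^{-\alpha-i\varphi}$, so that $\epsilon=2\cosh\alpha\cos\varphi$ and $\gamma=4\sinh\alpha\sin\varphi$. For $|\epsilon|\le1$ this forces $\sin\varphi\ge\sqrt3/2$ and $\alpha\le\gamma$. If also $\gamma\le\gamma_0$, Eq. (A3) gives $|r|\le1-c$. Hence

$$|G_{mn}|\ge c\,e^{-\gamma|m-n|}\qquad(|\epsilon|\le1,\ \gamma\le\gamma_0). \tag{A4}$$

When $\gamma$ is bounded below, $|\zeta|\le1-c$ at all energies. Equation (A2) then gives, for $m<n$,

$$|\mathcal T_{mn}-\mathcal T^0_{n-m}|\le C|r|\,\mathcal T^0_{n-m}\big(|\zeta|^{2m-1}+|\zeta|^{2(N-n)+1}\big),\qquad \mathcal T^0_p=\frac{\gamma^2|\zeta|^{2p+2}}{|1-\zeta^2|^2}. \tag{A5}$$

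Finally, define the drift $v_a=\sum_b(x_b-x_a)\mathcal T_{ab}$. Equation (7) with $u_a$ proportional to $x_a$ gives

$$(N-1)J=\int q\sum_av_af_a\,d\epsilon. \tag{A6}$$

The drift of an infinite chain vanishes by symmetry. Therefore

$$v_n=\sum_{\substack{1\le m\le N\\m\ne n}}(m-n)\big(\mathcal T_{mn}-\mathcal T^0_{|m-n|}\big)-\sum_{m\notin[1,N]}(m-n)\mathcal T^0_{|m-n|}+(1-n)\mathcal T_{Ln}+(N-n)\mathcal T_{nR}. \tag{A7}$$

## Appendix B: Strong coupling

Let $\gamma\ge\gamma_0$, with $\gamma_0$ large. Then $\zeta=z^{-1}[1+O(|z|^{-2})]$ and $|r|\le C/|q|$. By Eq. (A2),

$$|G_{mn}|=|\zeta|^{|m-n|+1}[1+O(1/\gamma)],\qquad \mathcal T_{L1}=\mathcal T_{NR}=\frac{4\Gamma}{\gamma}[1+O(1/\gamma)]. \tag{B1}$$

In particular, $\sum_bw_{Lb}\le C/\gamma$. Use one probe per cell.

For $N=1$, (H1) holds with $\tau=1/\gamma$. Lemma 1 and Eq. (12) give $\delta\ge c$.

For $N\ge2$, (H1) holds with $\tau=\gamma^{-2}$. Hence

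$$\dot S\ge\frac{c}{N\gamma^2},\qquad \delta\ge\frac c{N\gamma}. \tag{B2}$$

We also have $w_{Lb}\le C\gamma^{-3}e^{-i_b}$ for $b\ne1$.

The upper bound on $\delta$ needs a separate argument, because the probes now communicate over an energy range of width $\gamma$.

**Verification of (H2).** Sum the moduli of the three kinds of terms in Eq. (A7) over $2\le n\le N-1$. By Eqs. (A5) and (B1), the sums are respectively $O(\gamma^2|z|^{-5}/|q|)$, $O(\gamma^2|z|^{-6})$, and $O(\gamma^{-3})$ with support in the band. The last bound also holds for $v_L$ and $v_R$. Each has integral $O(\gamma^{-2})$ against $|q|$.

Reflection symmetry gives $v_N=-v_1$, and $0\le v_1\le C\gamma^{-2}$. Equation (A6) becomes

$$(N-1)J=\int q\,v_1(f_1-f_N)\,d\epsilon+O(\gamma^{-2}). \tag{B3}$$

We must exclude very hot end probes. Since $\dot S\le C|J|\le C/\gamma$, applying Eq. (4) to $d_{L1}$ and $d_{NR}$ gives $|\lambda_1|,|\lambda_N|\le C$.

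Put $\Psi(\lambda)=\int\epsilon\,\Gamma\,F(\lambda\cdot q)\,d\epsilon$. As $\Gamma$ is even, $\Psi$ has the sign of $-1/T$, and $|\Psi|\le C/|T|$. The energy component $J^E$ of $J$ satisfies

$$\frac\gamma4J^E=\Psi(\lambda_L)-\Psi(\lambda_1)+O(1/\gamma)=\Psi(\lambda_N)-\Psi(\lambda_R)+O(1/\gamma). \tag{B4}$$

By exchanging the two ends if necessary, assume $J^E\le0$. For large $\gamma_0$, Eq. (B4) gives $\Psi(\lambda_N)\le-c$, and so $1/T_N\ge c$. With $\Theta$ the indicator function of $\epsilon<0$, it follows that $|f_N-\Theta|\le Ce^{-c|\epsilon|}$.

The other end satisfies $\epsilon(f_1-\Theta)\ge0$, whatever its temperature. Equation (B3) therefore gives $J^E\ge-C\gamma^{-2}$. Now Eq. (B4) gives $\Psi(\lambda_1)\le-c$, and so $|f_1-\Theta|\le Ce^{-c|\epsilon|}$ as well. Returning to Eq. (B3), we obtain $|J|\le C/(N\gamma^2)$, which is (H2).

**Verification of (H3).** Consider a pair required by Lemma 2, with cell indices $j<K$ and $i>\max(j,1)$. It is neither $(L,1)$ nor $(N,R)$. Thus Eq. (B1) gives $\mathcal T_{ab}\le C\gamma^{-2}e^{-(i-j)}$, and Lemma 1 gives $|\lambda_a-\lambda_L|<\varrho/2$. There are two cases.

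- If $|\lambda_b-\lambda_L|\le\varrho$, then $1/T\ge1/(2T_L)$ along the segment from $\lambda_a$ to $\lambda_b$. Hence $|f_a-f_b|\le Ce^{-c|\epsilon|}y_{ab}$.
- Otherwise $y_{ab}\ge\varrho/2$. Lemma 1 forces $i>K$, so $i-j\ge2$. Equation (B1) then gives $\int|q|\,\mathcal T_{ab}\,d\epsilon\le C\gamma^{-2}e^{-(i-j)}$.

In both cases (H3) holds with $\omega_{ab}=Ce^{-|i-j|}$.

**The deficit.** Lemma 2 with $\vartheta=1/2$ now gives

$$\sum_{b\ne1}w_{Lb}\,y_{Lb}^2\le\frac{C}{N^2\gamma^3},\qquad\sum_{b\ne1}|J_{Lb}|\le\frac C{N\gamma^3}.$$

With (H2), it follows that $|J_{L1}|\le C/(N\gamma^2)$. By Eq. (4),

$$c\gamma^{-1}\Phi(|\lambda_1-\lambda_L|)\le d_{L1}\le|\lambda_1-\lambda_L|\,|J_{L1}|,$$

so $y_{L1}\le C/(N\gamma)$. Equation (13) then yields $\Delta_L\le C/(N^2\gamma^3)$, and the same holds for $\Delta_R$. With Eq. (B2), $\delta\le C/(N\gamma)$. This completes the proof of Theorem 1.

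## Appendix C: The limiting coefficient

Fix $\gamma$ and use one probe per cell. Lemma 2 gives $y_{Ln}\le C_\vartheta e^{\vartheta n}/N$ for every $\vartheta>0$, and likewise at the right end.

**The current.** By Eqs. (A5) and (A7),

$$\int|q|^2|v_a|\,d\epsilon\le C\big(e^{-cx_a}+e^{-c(N-x_a)}\big).$$

In Eq. (A6) we may therefore replace $f_a$ by $f_L$ for $x_a\le N/2$, and by $f_R$ otherwise. The error tends to zero. We have $\sum_av_a=0$, and

$$\sum_{x_a\le N/2}v_a=\sum_{x_a\le N/2<x_b}(x_b-x_a)\mathcal T_{ab}\longrightarrow\sum_{p\ge1}p^2\mathcal T^0_p=\sigma.$$

By Eq. (A5), this convergence holds in $L^1(|q|\,d\epsilon)$. Hence $NJ\to J_\infty$ and $N\dot S\to(\lambda_L-\lambda_R)\cdot J_\infty>0$.

**The contacts.** For $a,b\in\{L,1,2,\dots\}$, let $\mathcal T^+_{ab}=\lim_{N\to\infty}\mathcal T_{ab}$, which exists by Eq. (A2). Define the $2\times2$ matrices

$$\mathsf K_{ab}=\int\mathcal T^+_{ab}\,f_L(1-f_L)\,qq^{\mathsf T}\,d\epsilon.$$

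Consider the linear problem

$$u_L=0,\qquad\sum_b\mathsf K_{nb}(u_b-u_n)=0\quad(n\ge1),\qquad\sum_b\mathsf K_{Lb}u_b=J_\infty, \tag{C1}$$

for sequences with $|u_n|\le C_\vartheta e^{\vartheta n}$ for every $\vartheta>0$.

By the bound on $y_{Ln}$, every subsequence has a further subsequence along which $N(\lambda_L-\lambda_n)$ converges for all $n$. Equations (3) and (19) justify dominated convergence in Eq. (6), so the limit solves Eq. (C1).

This solution is unique. The difference $u$ of two solutions carries zero current. The matrices $\mathsf K_{ab}$ decay exponentially and are uniformly positive for adjacent terminals. Repeat Eqs. (16)–(18) for $u$, with $\Phi(y)$ replaced by $y^2$ and $D_l=|u_{l+1}-u_l|^2$, where $u_0=u_L$. The result is $E_k\le C\sum_le^{-\kappa|l-k|/2}D_l$ for all $k\ge1$. The weighted sum $\mathcal E$ is finite and obeys $\mathcal E/(e^\vartheta-1)\le C'\mathcal E$. For small $\vartheta$ this forces $u=0$.

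The whole sequence therefore converges. Expand $\mathcal D$ to second order, using Eq. (13) and Lemma 2 for domination:

$$N^2\Delta_L\to Q_L=\frac12\sum_bu_b\cdot\mathsf K_{Lb}u_b.$$

This is positive because $J_\infty\ne0$. Replacing $f_L$ by $f_R$ defines $Q_R$, and the mirror argument gives $N^2\Delta_R\to Q_R$. Equation (11) follows.

## Appendix D: Solution in the Sommerfeld approximation

All transmissions are now evaluated at $\epsilon=0$. Put $\eta=\gamma/2$, $g_0=1$ and $g_n=1/(\eta+g_{n-1})$. An $n$-site segment attached to one lead has end Green's function $-ig_n$.

**The voltage profile.** Write $\mu_a=\mu_L-\phi_a\Delta\mu$, so that $\phi_L=0$ and $\phi_R=1$. Particle conservation at probe $n$ reads $\sum_b\Gamma_b|G_{nx_b}|^2\phi_b=A_n\phi_n$.

For the bond $(n,n+1)$, abbreviate $g=g_n$ and $g'=g_{N-n}$. Then $A_n=2g/(1+gg')$ and $A_{n+1}=2g'/(1+gg')$. Define

$$X=\sum_{x_a\le n}\Gamma_a|G_{x_an}|^2\phi_a,\qquad Y=\sum_{x_b>n}\Gamma_b|G_{x_b,n+1}|^2\phi_b,$$

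and let $X^0,Y^0$ be the same sums with $\phi\equiv1$. The standard factorization of a tridiagonal resolvent gives

$$X+g^2Y=A_n\phi_n,\qquad g'^2X+Y=A_{n+1}\phi_{n+1},$$

and the same relations for $X^0,Y^0$ with $\phi\equiv1$. It also gives $|G_{x_ax_b}|=(1+gg')|G_{x_an}||G_{n+1,x_b}|$ for $x_a\le n<x_b$.

The conductance $1/\mathcal R$ is the current across this bond per unit bias. Taking a determinant of the relations above,

$$\frac1{\mathcal R}=(1+gg')^2(X^0Y-XY^0)=\frac{4gg'}{1-(gg')^2}(\phi_{n+1}-\phi_n).$$

At the contact, $1/\mathcal R=\sum_b\mathcal T_{Lb}\phi_b=2A_1\phi_1$. Thus $\phi_n=\mathcal R_n/\mathcal R$, with $\mathcal R=\mathcal R_1+\mathcal R_N$ and

$$\mathcal R_n=\frac{1+\eta+g_{N-1}}4+\frac14\sum_{k=1}^{n-1}\Big(\frac1{g_kg_{N-k}}-g_kg_{N-k}\Big),\qquad \mathcal T_{Ln}=\frac{\gamma}{8\mathcal R_1^2}\prod_{k=1}^{n-1}g_{N-k}^2. \tag{D1}$$

**The entropy.** Energy conservation says that $\mu_a^2/2+\pi^2T_a^2/6$ obeys the same linear equation as $\phi_a$. Hence $T_n^2=T_0^2[1+B\phi_n(1-\phi_n)]$, the familiar hot-electron profile [14].

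By reflection symmetry, $\dot S_P=I_L^S+I_R^S=(2\pi^2/3)\sum_n\mathcal T_{Ln}(T_n-T_0)$. Also $\dot S=(\Delta\mu)^2/(\mathcal RT_0)$. For all $N$ and $\gamma$, therefore,

$$1-\delta=\frac{2\mathcal R}{B}\sum_{n=1}^N\mathcal T_{Ln}\Big[\sqrt{1+B\phi_n(1-\phi_n)}-1\Big]. \tag{D2}$$

**Weak coupling.** Induction gives $1/(1+\eta)\le g_n\le1$, and so $g_ng_{n-1}=1-\eta g_n=1-\eta+O(\eta^2)$. At fixed $\Lambda=N\eta$, uniformly in $n$,

$$\mathcal R_n=\tfrac12(1+n\eta)+O(\eta),\qquad\mathcal T_{Ln}=\eta e^{-n\eta}[1+O(\eta)].$$

Equation (D2) is then a Riemann sum for Eq. (21). The weak-coupling voltage profile agrees with Refs. [3,4].

**Strong coupling.** For $B\to0$, Eq. (D2) gives $\delta=\mathcal R\sum_b\mathcal T_{Lb}\phi_b^2$. Let $\gamma\to\infty$ at fixed $N\ge2$. Then $\mathcal R\sim(N-1)\gamma^2/16$. Both $\mathcal T_{L1}\mathcal R_1^2$ and $\mathcal T_{L2}\mathcal R_2^2$ are asymptotic to $\gamma/8$, while the other terminals contribute $O(1)$ to $\mathcal R\delta$. Hence $\delta\sim4/[(N-1)\gamma]$.
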